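\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmmain}{Theorem \ref{TMain}}
\newtheorem*{thmweak}{Theorem \ref{TWeak}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\kk}{\mathbf k}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Folded Scanning Maps and Moment-Angle Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Beben and Grbi\'c that the moment-angle complex of a coherently homotopy Golod complex is a co-$H$-space. The proof also covers their weakly coherent condition. Its main tool is one explicit map, written in iterated polar coordinates, which replaces their configuration spaces and suspension splittings.
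\end{abstract}

\maketitle

\section{Introduction}

The \emph{moment-angle complex} $Z_K=(D^2,S^1)^K$ of a simplicial complex $K$ on $[n]=\{1,\ldots,n\}$ is a polyhedral product that links toric topology with commutative algebra~\cite{BP}. For $\kk$ a field or $\mathbb Z$, its cochain algebra is quasi-isomorphic to the Koszul complex of the Stanley--Reisner ring $\kk[K]$ (see~\cite[Theorems 1.1 and 2.1]{Franz}), so that
$$
H^*(Z_K;\kk)\cong\mathrm{Tor}_{\kk[v_1,\ldots,v_n]}(\kk[K],\kk).
$$
Products in this ring come from the inclusions $K_{I\cup J}\to K_I\ast K_J$, where $I$ and $J$ are disjoint and $K_I$ is the full subcomplex on $I$. One calls $K$ \emph{Golod} if, for every such $\kk$, all products and higher Massey products of positive degree classes vanish. They vanish on any suspension, which gives the standard implication (see~\cite[Section 1]{IY})
\begin{equation}\label{EGolod}
Z_K\text{ is homotopy equivalent to a suspension}\quad\Longrightarrow\quad K\text{ is Golod}.
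\end{equation}

Bahri, Bendersky, Cohen and Gitler~\cite{BBCG} showed that the splitting
\begin{equation}\label{ESplit}
Z_K\simeq\bigvee_{\emptyset\neq I\subseteq[n]}\Sigma^{|I|+1}|K_I|
\end{equation}
always holds after one suspension. It holds as written for many Golod complexes~\cite{GT,IK}, but Iriye and Yano~\cite{IY} found a Golod complex for which it fails. Beben and Grbi\'c~\cite{BG} gave a general sufficient condition. Roughly, they call $K$ \emph{coherently homotopy Golod} when the suspended inclusions into joins of full subcomplexes have nullhomotopies that fit together over all ordered partitions. The precise definition is recalled in Section~\ref{SGolod}. Our purpose is to give a short proof of their main theorem.

\begin{thmmain}
Let $K$ be coherently homotopy Golod. Then $Z_K$ is a co-$H$-space, it splits as in~\eqref{ESplit}, and $K$ is Golod.
\end{thmmain}

They also introduced a weaker condition, which asks only that a certain map $\Phi_{K_I}$ be nullhomotopic for each $I$. We prove their theorem for this condition first, and Theorem~\ref{TMain} follows at once.

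\begin{thmweak}
Let $K$ be weakly coherently homotopy Golod. Then $Z_K$ splits as in~\eqref{ESplit}, and hence is a co-$H$-space.
\end{thmweak}

The proofs in~\cite{BG} rest on a theory of labelled configuration spaces with collisions. They construct a scanning map by means of deformation retractions, split the suspended configuration space, compare three cofibration sequences, and finish with a homological argument. Related criteria appear in~\cite{BG2,IK,Tril}, but we know of no other proof of either theorem.

We argue directly with an attaching map. The space $Z_K$ is obtained from the union of the smaller $Z_{K_I}$ by attaching one cone, and we show that for every $K$ the attaching map factors through $\Phi_K$ up to homotopy (Proposition~\ref{PFactor}). To see where the difficulty lies, place $n$ particles on a line and give them labels in $[0,1]$. If the collisions are of a kind allowed by $K$, then sliding the particles past a window traces a loop in $Z_K$. This requires the labels to form a point of the cube $[0,1]^n$, whereas the hypothesis only supplies points of its quotient $[0,1]^{\wedge n}$. The suspension splitting in~\cite{BG} bridges this gap. We bridge it with a formula: polar coordinates fold $\R\times[0,1]^n$ onto an open subset of the suspended quotient.

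The Golod conditions, the map $\Phi_K$, and the idea of applying scanning to this problem are due to Beben and Grbi\'c. Scanning goes back to Segal and McDuff~\cite{Segal,McDuff}, and Dobrinskaya~\cite{Dob} modelled loops on polyhedral products by colliding particles. The cone decomposition in Section~\ref{SCones} is due to Iriye and Kishimoto~\cite[Section 5]{IK}, and the retraction there is a version of~\cite[Theorem 4.7.5]{BP}. Both have short proofs, which we include. The folding is adapted from the classical embedding of the $n$-torus in $\R^{n+1}$, whose Pontryagin--Thom collapse splits the top cell off the suspended torus. What we add is its use to obtain Proposition~\ref{PFactor}. No result of~\cite{BG} is used.

In what follows $\norm{\cdot}$ is the maximum norm, $\one=(1,\ldots,1)\in\R^n$, and $\supp x=\{i\mid x_i\neq0\}$. We take $D^2$ to be the unit disk in $\mathbb C$, so that
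$$
Z_K=\bigl\{z\in(D^2)^n\bigm|\{i\mid |z_i|<1\}\in K\bigr\},
$$
with basepoint $\ast=(1,\ldots,1)$. Put
$$
C_K=\{x\in[0,1]^n\mid\supp x\in K\},\qquad |K|=\{x\in C_K\mid\norm x=1\}.
$$
This $|K|$ is a radial projection of the usual realisation, and $C_K$ is the cone on it with apex $0$. Thus $\Sigma|K|=C_K/|K|$ is the unreduced suspension, based at the collapsed subspace. These identifications respect inclusions of complexes on $[n]$. Suspensions of based spaces are reduced, with parameter in $[-1,1]$.

\section{Cones and Retractions}\label{SCones}

\subsection{Attaching Maps and Splittings}

Define $c\colon\R\times[0,1]\to D^2$ by
$$
c(u,x)=\begin{cases}x-(1-x)e^{\pi\sqrt{-1}\,u}&\text{if }|u|\leq1,\\ 1&\text{if }|u|\geq1.\end{cases}
$$
For $|u|<1$, the path $c(u,-)$ runs along the chord from $-e^{\pi\sqrt{-1}\,u}$ to $1$, and $u=0$ gives the real diameter. Hence:
\begin{itemize}
\item[(C1)] $c$ maps $(-1,1)\times[0,1)$ bijectively onto $D^2-\{1\}$, and all other points to $1$;
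\item[(C2)] $|c(u,x)|<1$ if and only if $|u|<1$ and $0<x<1$;
\item[(C3)] if $c(u,x)\in[-1,0]$, then $u=0$.
\end{itemize}
Let $\chi\colon\R^n\times[0,1]^n\to(D^2)^n$ be given by $\chi(u,x)_i=c(u_i,x_i)$, and put
$$
V_K=[-1,1]^n\times C_K,\qquad A_K=\{v\in V_K\mid\norm v=1\}.
$$
As a product of two cones, $V_K$ is the cone on $A_K\cong S^{n-1}\ast|K|$. Its apex $0$ is sent by $\chi$ to the point $o=(-1,\ldots,-1)$. Let $Z'_K\subseteq Z_K$ consist of the points with some coordinate equal to $1$.

By (C1) and (C2), $\chi$ maps $V_K-A_K$ bijectively onto $Z_K-Z'_K$ and restricts to a map
$$
\varphi_K\colon A_K\longrightarrow Z'_K.
$$
Since $V_K$, $Z'_K$ and $Z_K$ are compact Hausdorff, it follows that $Z_K=Z'_K\cup_{\varphi_K}V_K$ is the mapping cone of $\varphi_K$, with apex $o$. In particular there is a retraction
$$
\rho\colon Z_K-\{o\}\longrightarrow Z'_K,\qquad\rho(\chi(v))=\varphi_K(v/\norm v)\quad\text{for }v\in V_K-\{0\}.
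$$

\begin{lemma}\label{LSplit}
If $\varphi_{K_I}$ is nullhomotopic for every non-empty $I\subseteq[n]$, then $Z_K$ splits as in~\eqref{ESplit}.
\end{lemma}

\begin{proof}
Identify $Z_{K_I}$ with $\{z\in Z_K\mid z_i=1\text{ for }i\notin I\}$. Starting from the basepoint, add these subspaces one at a time in order of increasing $|I|$. Each $Z_{K_I}$ meets the union $Y$ of its predecessors in exactly $Z'_{K_I}$, so adding it attaches a cone to $Y$ along $\varphi_{K_I}$. Homotopic attaching maps give homotopy equivalent spaces~\cite[Proposition 0.18]{Hatcher}. Up to homotopy, this step therefore wedges $Y$ with the suspension of $S^{|I|-1}\ast|K_I|$, that is, with $\Sigma^{|I|+1}|K_I|$.
\end{proof}

\subsection{A Radial Retraction}

Let $U_K=\bigl\{z\in(D^2)^n\bigm|\{i\mid z_i=0\}\in K\bigr\}$.

\begin{lemma}\label{LRetract}
There is a retraction $r\colon U_K\to Z_K$ such that $r(z)_i$ is a positive real multiple of $z_i$ for all $z$ and $i$.
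\end{lemma}

\begin{proof}
Let $m(z)=\min_{\sigma\notin K}\max_{i\in\sigma}|z_i|$, taken over the non-faces $\sigma\subseteq[n]$, with $m=1$ if there are none. This function is continuous, positive on $U_K$, and equal to $1$ on $Z_K$. Set $r(z)_i=z_i/\max\{|z_i|,m(z)\}$. Then $|r(z)_i|<1$ exactly when $|z_i|<m(z)$, and by the definition of $m$ these indices form a face of $K$.
\end{proof}

\section{Folding and Scanning}

In this section $K$ is any simplicial complex on $[n]$ with $n\geq2$.

\subsection{A Space of Joins}

A vector $t\in\R^n$ determines an ordered partition $(I_1,\ldots,I_m)$ of $[n]$, whose blocks are the level sets of $i\mapsto t_i$ in order of increasing value. Write $K^t=K_{I_1}\ast\cdots\ast K_{I_m}$. In other words,
\begin{equation}\label{EJoin}
\sigma\in K^t\quad\Longleftrightarrow\quad\{i\in\sigma\mid t_i=a\}\in K\text{ for every }a\in\R.
\end{equation}
Thus $K=K^0\subseteq K^t\subseteq\Delta^{n-1}$, where $\Delta^{n-1}$ is the full simplex on $[n]$. Put
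$$
B=[-1,1]^{n-1}\times\{0\}\subseteq\R^n,\qquad S=\{t\in B\mid\norm t=1\},
$$
and consider the subspace
$$
Q_K=\bigl\{(t,y)\in S_+\wedge\Sigma|\Delta^{n-1}|\bigm|y\in\Sigma|K^t|\bigr\}.
$$
Writing $\Sigma^n|K|=(B/S)\wedge\Sigma|K|$, define
$$
\Phi_K\colon\Sigma^n|K|\longrightarrow\Sigma Q_K,\qquad\Phi_K(\tau t,y)=(2\tau-1,t,y)
$$
for $t\in S$, $\tau\in[0,1]$ and $y\in\Sigma|K|$. The rest of this section proves the following.

\begin{proposition}\label{PFactor}
The attaching map $\varphi_K$ is homotopic to a composite
$$
A_K\longrightarrow\Sigma^n|K|\xrightarrow{\ \Phi_K\ }\Sigma Q_K\longrightarrow Z'_K.
$$
\end{proposition}

\subsection{Folding the Cube}

\begin{lemma}\label{LFold}
There is an open embedding $\eta\colon\R\times[0,1]^n\to(-1,1)\times[0,1)^n$ such that $\eta(0,0)=(0,0)$ and
\begin{equation}\label{ESupport}
\supp y=\{i\mid0<x_i<1\}\qquad\text{whenever }(\lambda,y)=\eta(s,x).
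\end{equation}
\end{lemma}

\begin{proof}
Polar coordinates about $(-1,0)$ give a homeomorphism
$$
h(s,x)=(e^s\cos\pi x-1,\ e^s\sin\pi x)
$$
from the strip $\R\times[0,1]$ onto the half-plane $\R\times[0,\infty)$ with $(-1,0)$ removed. It fixes the origin, and its second coordinate is non-zero exactly when $0<x<1$. Given $(s,x)\in\R\times[0,1]^n$, put $s_0=s$ and $(s_i,y_i)=h(s_{i-1},x_i)$ for $i=1,\ldots,n$. The map $(s,x)\mapsto(s_n,y_1,\ldots,y_n)$ into $\R\times[0,\infty)^n$ is a composite of $n$ open embeddings, each the product of $h$ with an identity map. Apply $\tanh$ to every coordinate to obtain $\eta$.
\end{proof}

\subsection{The Folded Scanning Map}

Let
$$
E=\{(\lambda,t,y)\in[-1,1]\times B\times[0,1]^n\mid\supp y\in K^t\}.
$$
It contains $E_0=[-1,1]\times B\times C_K$. Define $\gamma\colon E\to Z_K$ by
$$
\gamma(\lambda,t,y)=\begin{cases}r\bigl(\chi(t+s\one,x)\bigr)&\text{if }(\lambda,y)=\eta(s,x),\\ \ast&\text{if }(\lambda,y)\text{ is not in the image of }\eta.\end{cases}
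$$
In the picture from the introduction, $t$ lists the positions of the particles, $x$ lists their labels, and $s$ slides them past the window $(-1,1)$.

\begin{lemma}\label{LScan}
The map $\gamma$ is well defined and continuous. Moreover:
\begin{itemize}
\item[(a)] there is a $\delta<1$ such that $\gamma(\lambda,t,y)=\ast$ whenever $|\lambda|>\delta$ or $\norm y>\delta$;
\item[(b)] $\gamma^{-1}(o)=\{0\}$;
\item[(c)] there is a map $g\colon A_K\to E_0-\{0\}$ with $\gamma(g(v))=\chi(v/2)$ for all $v\in A_K$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose $(\lambda,t,y)\in E$ and $(\lambda,y)=\eta(s,x)$, and write $z=\chi(t+s\one,x)$. By (C2), (C3) and~\eqref{ESupport},
$$
\{i\mid z_i=0\}\subseteq\{i\in\supp y\mid t_i=-s\}.
$$
The set on the right is a face of $K$ by~\eqref{EJoin}. So $z\in U_K$, and $r(z)$ is defined.

If $|s|\geq2$, then $|t_i+s|\geq1$ for all $i$, so $z=\ast$. Thus $\gamma=\ast$ whenever $(\lambda,y)$ lies outside the compact set $N=\eta([-2,2]\times[0,1]^n)$. This is an open condition, as is the condition that $(\lambda,y)$ lie in the image of $\eta$. The two resulting open sets cover $E$, and $\gamma$ is continuous on each, so $\gamma$ is continuous. Since $N$ is a compact subset of $(-1,1)\times[0,1)^n$, we also have~(a).

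For (b), note that $\gamma(0)=\chi(0,0)=o$. Conversely, suppose $\gamma(\lambda,t,y)=o$. Since $o\neq\ast$, we have $r(z)=o$ with $z$ as above, so every $z_i$ is a negative real number. By (C3), $t_i+s=0$ for all $i$. As $t_n=0$, this forces $s=0$ and $t=0$. Now
$$
\{i\mid|z_i|<1\}=\supp y\in K^0=K,
$$
so $z\in Z_K$ and $z=r(z)=o$. Hence $x=0$, and $(\lambda,y)=\eta(0,0)=(0,0)$.

For (c), write $v/2=(u,x)$. Since $\norm u\leq\frac12$, the vector $t=u-u_n\one$ lies in $B$. Put $(\lambda,y)=\eta(u_n,x)$ and $g(v)=(\lambda,t,y)$. Then $g(v)\in E_0$ because $\supp y\subseteq\supp x\in K$, and
$$
\gamma(g(v))=r(\chi(u,x))=\chi(v/2).
$$
This point is not $o$, so $g(v)\neq0$.
\end{proof}

\subsection{Proof of Proposition~\ref{PFactor}}

By Lemma~\ref{LScan}(b), the composite $\rho\gamma\colon E-\{0\}\to Z'_K$ is defined, and by~(c) we have $\varphi_K=\rho\gamma g$. The punctured cone $E_0-\{0\}$ deformation retracts radially onto
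$$
\partial E_0=\{(\lambda,t,y)\in E_0\mid|\lambda|=1,\text{ or }t\in S,\text{ or }\norm y=1\}.
$$
Thus $g$ is homotopic in $E_0-\{0\}$ to a map into $\partial E_0$, and it suffices to factor the restriction of $\rho\gamma$ to $\partial E_0$ through $\Phi_K$.

First define
$$
\theta\colon\Sigma Q_K\longrightarrow Z'_K,\qquad\theta(\lambda,t,y)=\rho\gamma(\lambda,t,y).
$$
Here $t\in S$, so $(\lambda,t,y)\neq0$, and the formula respects the basepoint identifications by~(a). It is continuous on $[-1,1]\times Q_K$, because the open subset $\{\norm y<1\}$ is a subspace of $E-\{0\}$, while the formula is constant on the open subset $\{\norm y>\delta\}$. So $\theta$ is continuous.

Next define
$$
\kappa\colon\partial E_0\longrightarrow\Sigma^n|K|,\qquad
\kappa(\lambda,t,y)=\begin{cases}\bigl(\frac{1+\lambda}{2}\,t,\,y\bigr)&\text{if }\lambda=-1,\text{ or }t\in S,\text{ or }\norm y=1,\\ \ast&\text{if }\lambda=1.\end{cases}
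$$
The two cases describe closed sets, and both give the basepoint on the overlap, so $\kappa$ is continuous.

Finally, $\rho\gamma=\theta\Phi_K\kappa$ on $\partial E_0$. If $t\in S$, this holds because $\Phi_K\kappa(\lambda,t,y)=(\lambda,t,y)$. Otherwise $|\lambda|=1$ or $\norm y=1$, and both sides are the basepoint.\qed

\section{The Coherent Golod Conditions}\label{SGolod}

As in~\cite{BG}, complexes in this section have no ghost vertices. We write $K\backslash\{i\}$ for the full subcomplex on $[n]-\{i\}$. The two definitions below are those of~\cite{BG} in our coordinates, and Remark~\ref{RCoordinates} gives the translation.

\begin{definition}\label{DWeak}
A one-vertex complex is \emph{weakly coherently homotopy Golod}. For $n\geq2$, a complex $K$ on $[n]$ has this property if every $K\backslash\{i\}$ has it and $\Phi_K$ is nullhomotopic.
\end{definition}

\begin{theorem}\label{TWeak}
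Let $K$ be weakly coherently homotopy Golod. Then $Z_K$ splits as in~\eqref{ESplit}, and hence is a co-$H$-space.
\end{theorem}

\begin{proof}
If $|I|\geq2$, then $\Phi_{K_I}$ is nullhomotopic by the recursive definition, and so is $\varphi_{K_I}$ by Proposition~\ref{PFactor}. If $|I|=1$, the target of $\varphi_{K_I}$ is a point. Lemma~\ref{LSplit} now gives~\eqref{ESplit}. Thus the finite $CW$-complex $Z_K$ is homotopy equivalent to a suspension, and so is a co-$H$-space.
\end{proof}

\begin{definition}\label{DCoherent}
A one-vertex complex is \emph{coherently homotopy Golod}. For $n\geq2$, a complex $K$ on $[n]$ has this property if every $K\backslash\{i\}$ has it and there is a map
$$
H\colon S\times[0,1]\times\Sigma|K|\longrightarrow\Sigma|\Delta^{n-1}|
$$
such that, for each $t\in S$, the map $H(t,-,-)$ takes values in $\Sigma|K^t|$ and is a based homotopy from the inclusion $\Sigma|K|\to\Sigma|K^t|$ to the constant map.
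\end{definition}

\begin{theorem}\label{TMain}
Let $K$ be coherently homotopy Golod. Then $Z_K$ is a co-$H$-space, it splits as in~\eqref{ESplit}, and $K$ is Golod.
\end{theorem}

\begin{proof}
For $n\geq2$, the maps
$$
(\tau t,y)\longmapsto\bigl(2\tau-1,\,t,\,H(t,\mu,y)\bigr),\qquad0\leq\mu\leq1,
$$
form a nullhomotopy of $\Phi_K$. By induction on $n$, the complex $K$ is therefore weakly coherently homotopy Golod. Apply Theorem~\ref{TWeak} and~\eqref{EGolod}.
\end{proof}

\begin{remark}\label{RCoordinates}
For $t\in\R^n-\R\one$, put $\nu(t)=(t-t_n\one)/\norm{t-t_n\one}\in S$. All points on the segment from $t$ to $\nu(t)$ determine the same ordered partition.

In~\cite{BG} the space of joins is formed over $\R^n-\R\one$ instead of $S$, and the map in the weak condition is written $(t,y)\mapsto(2\norm t-1,t,y)$. The deformation retraction induced by $\nu$ takes that space to $Q_K$ and that map to $\Phi_K$. This gives Definition~\ref{DWeak}.

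In the coherent condition, \cite{BG} uses in place of $S$ the complex $\mathcal K_n$ whose faces are the ordered partitions of $[n]$ with at least two blocks. Send each vertex $(I,J)$ of $\mathcal K_n$ to the indicator vector of $J$, and extend linearly. This identifies $|\mathcal K_n|$ with $\{t\mid\min_it_i=0,\ \max_it_i=1\}$, since each such $t$ is uniquely a convex combination, with positive coefficients, of the indicator vectors of a chain of proper non-empty subsets of $[n]$. Composing with $\nu$ gives a homeomorphism $|\mathcal K_n|\cong S$. It takes the interior of a face $(I_1,\ldots,I_m)$ to the set of $t\in S$ with that ordered partition. This gives Definition~\ref{DCoherent}.

Two further forms of the coherent condition are stated in~\cite{BG}. After ordering the vertices, each asks for a based map
$$
\Psi_K\colon\Sigma^n|K|\longrightarrow\Sigma|\Delta^{n-1}|=[0,1]^{\wedge n}
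$$
with $\Psi_K(0,y)=y$ and $\Psi_K(t,y)\in\Sigma|K^t|$. Setting $H(t,\mu,y)=\Psi_K(\mu t,y)$ gives a map as in Definition~\ref{DCoherent}. The choice of orderings does not affect our proofs, since whether $\varphi_{K_I}$ is nullhomotopic does not depend on how $I$ is ordered.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BBCG} A.~Bahri, M.~Bendersky, F.~R. Cohen, and S.~Gitler, \emph{The polyhedral product functor: a method of decomposition for moment-angle complexes, arrangements and related spaces}, Adv. Math. \textbf{225} (2010), 1634--1668.

\bibitem{BG} P.~Beben and J.~Grbi\'c, \emph{Configuration spaces and polyhedral products}, Adv. Math. \textbf{314} (2017), 378--425; arXiv:1409.4462.

\bibitem{BG2} P.~Beben and J.~Grbi\'c, \emph{$\frac n3$-neighbourly moment-angle complexes and their unstable splittings}, arXiv:1510.05283.

\bibitem{BP} V.~M. Buchstaber and T.~E. Panov, \emph{Toric Topology}, Math. Surveys Monogr., vol.~204, Amer. Math. Soc., 2015.

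\bibitem{Dob} N.~Dobrinskaya, \emph{Loops on polyhedral products and diagonal arrangements}, arXiv:0901.2871.

\bibitem{Franz} M.~Franz, \emph{Dga models for moment-angle complexes}, arXiv:2006.01571.

\bibitem{GT} J.~Grbi\'c and S.~Theriault, \emph{The homotopy type of the complement of a coordinate subspace arrangement}, Topology \textbf{46} (2007), 357--396.

\bibitem{Hatcher} A.~Hatcher, \emph{Algebraic Topology}, Cambridge Univ. Press, 2002.

\bibitem{IK} K.~Iriye and D.~Kishimoto, \emph{Fat-wedge filtration and decomposition of polyhedral products}, Kyoto J. Math. \textbf{59} (2019), 1--51; arXiv:1412.4866.

\bibitem{IY} K.~Iriye and T.~Yano, \emph{A Golod complex with non-suspension moment-angle complex}, Topology Appl. \textbf{225} (2017), 145--163; arXiv:1601.03472.

\bibitem{McDuff} D.~McDuff, \emph{Configuration spaces of positive and negative particles}, Topology \textbf{14} (1975), 91--107.

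\bibitem{Segal} G.~Segal, \emph{Configuration-spaces and iterated loop-spaces}, Invent. Math. \textbf{21} (1973), 213--221.

\bibitem{Tril} V.~Tril, \emph{On the connection between coordinate and diagonal arrangement complements}, arXiv:2409.18001.

\end{thebibliography}

\end{document}
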